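# A simple algorithm for finding close to optimal junction trees by reordering vertices

Claude

*Autonomous unpublished manuscript*

## Abstract

A short proof is given of the theorem of Becker and Geiger that a junction tree whose largest clique is within a factor of $11/3$ of optimal can be found in time $O(2^{4.66k}\,n\cdot poly(n))$. Here $n$ is the number of vertices and $k$ is the optimal size of the largest clique. The new algorithm keeps an ordering of the vertices and repeatedly moves a minimum vertex cut to its end. It needs no three-way cuts, linear programming or dynamic programming. Its factor is 3 and its complexity is $O(8^k k^2 n^2)$. The versions of the theorem with vertex weights and with a prescribed clique are derived afterwards.

## 1 Introduction

Exact inference in a Bayesian network by the junction tree method [LS88] takes time exponential in the size of the largest clique of the chosen triangulation. The smallest achievable size is the *cliquewidth* of the graph, which is its treewidth plus one. Computing it is NP-hard [ACP87], so one looks for an approximation whose cost is comparable to that of inference.

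Robertson and Seymour [RS95] obtained a factor of 4 by recursively applying minimum cuts. Becker and Geiger [BG96] divided the graph into three pieces instead of two. Their main theorem turns an $\alpha$-approximation for the 3-way vertex cut problem into an algorithm that either finds a triangulation with all cliques smaller than $(2\alpha+1)k$ or certifies that the cliquewidth exceeds $k$. The complexity is $O(4^{(1+\alpha)k}n\cdot poly(n))$. The linear programming algorithm of Garg, Vazirani and Yannakakis [GVY94] supplies $\alpha=4/3$, and hence the factor $11/3$. Amir [Am10] reduced the exponential term to about $2^{3.7k}$. Bodlaender et al. [BDDFLP16] reached a factor of about 3 in time $2^{O(k)}n\log n$ by a much more involved method.

The closest work to ours, and the simplest earlier route we know to a factor below 4, is Korhonen's 2-approximation [Ko21]. It builds on Bellenbaum and Diestel's proof [BD02] of a theorem of Thomas. Even without its linear time machinery, it starts from a tree decomposition of width $O(k)$ and finds a three-way split of a largest bag by dynamic programming. It then makes three copies of the decomposition, repairs them along paths to the root, and glues them together. Since bags are duplicated, ties between minimum splits are broken by a sum of distances in the tree, to ensure that the number of largest bags drops.

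We replace this construction by one operation on an ordering: *move a minimum cut to the end*. Each vertex owns exactly one bag before and after the move. Nothing is copied or repaired, any minimum cut will do, and the initial ordering is arbitrary. The result is a triangulation with cliques smaller than $3k$ in time $O(8^kk^2n^2)$. This implies both bounds of Becker and Geiger for every $\alpha\ge1$.

The idea of splitting a large bag, and the exchange argument in Lemma 2, are adapted from [BD02, Ko21]. Minimum separators are also used to rearrange partial decompositions in Mazoit's proof of treewidth duality [Ma13]. Lemma 1 is a form of the known bound on well-linked sets (see [HW17]). Our contribution is the move itself and the one-pass algorithm that it permits.

Section 2 recalls two facts about orderings. Section 3 gives the algorithm and proves its guarantee, and Section 4 bounds its running time. This completes the proof of the main theorem. Section 5 treats weights and prescribed cliques, and Section 6 discusses the result.

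## 2 Elimination Orderings

Let $G=(V,E)$ be an undirected graph. For $D\subseteq V$, let $N(D)$ be the set of vertices outside $D$ that have a neighbor in $D$. A *triangulation* of $G$ is a chordal supergraph on $V$.

Fix an ordering of $V$. To *eliminate* a vertex is to join all pairs of its later neighbors. Eliminating the vertices from first to last produces the *filled graph*. The ordering is *perfect* if no edge is added.

**Definition** Let $D(v)$ be the connected component containing $v$ in the subgraph of $G$ induced by $v$ and the vertices before it. The *bag* of $v$ is $K(v)=\{v\}\cup N(D(v))$.

We use two textbook facts.

**Fact A** [RTL76] *The filled graph is a triangulation of $G$ for which the ordering is perfect. In it, the later neighbors of $v$ are exactly the vertices of $N(D(v))$.*

**Fact B** [TY84] *For every clique $W$ of a chordal graph, some perfect ordering ends with the vertices of $W$. Maximum cardinality search, started on $W$, finds one in linear time.*

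By Fact A, every clique of the filled graph lies in the bag of its first vertex. Conversely, if an ordering is perfect for a triangulation $H$ of $G$, then elimination in $G$ adds only edges of $H$, so every bag is a clique of $H$. Hence the cliquewidth is at most $k$ if and only if some ordering has all its bags of size at most $k$.

Note also that each component of $G[D(v)\setminus\{v\}]$ is a component of $G-K(v)$. It equals $D(v')$ for its last vertex $v'$, which precedes $v$.

## 3 The Triangulation Algorithm

The algorithm scans an ordering backwards. When it meets a bag that is too large, it brings that bag to the end, finds a small cut through it, and moves the cut to the very end.

**Definition** Let $W\subseteq V$ be partitioned into parts $W_1,W_2,\dots$ A *cut* is a set of vertices that meets every path whose ends lie in different parts. It may contain vertices of $W$. A *split* of $W$ is a partition together with a cut $X$ of minimum size for it, such that $|X|+|W_i|<|W|$ for every $i$.

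In this section splits have two parts, so the condition says that $X$ is smaller than both.

For example, take a star with six leaves and put its center $z$ first. The bag of the first leaf is the set $W$ of all the leaves. Two parts of size three and the cut $\{z\}$ form a split of $W$. After $z$ is moved to the end, no bag has more than two vertices.

```
ALGORITHM Reorder(G, k)

Input:  A graph G on n vertices and an integer k ≥ 1.
Output: A triangulation of G with all cliques smaller than 3k,
        or the statement "cliquewidth > k".

Take any ordering of V.
For i = 1, ..., n:
    S ← the last i vertices;  W ← the bag of the first vertex of S
    If |W| ≥ 3k, let H be the filled graph and do:
        1. Rearrange S into a perfect ordering of H[S] ending with W.
        2. Find a two-part split of W, with cut X.
           If there is none, return "cliquewidth > k".
        3. Move X to the end, keeping the order of the other vertices.
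Return the filled graph.
```

Figure 1: The reordering algorithm

The first lemma justifies step 2, and the second shows what step 3 achieves.

**Lemma 1** *If $G$ has cliquewidth at most $k$, then every set $W$ of $3k$ vertices has a two-part split.*

**Proof:** It suffices to find a partition of $W$ and some cut smaller than both parts. Fix an ordering with bags of size at most $k$, and let $u$ be the first vertex with $|W\cap D(u)|\ge k$.

If $|W\cap D(u)|\le 2k$, take $W_1=W\cap D(u)$. Both parts have at least $k$ vertices, and the cut $N(D(u))$ has at most $k-1$.

Otherwise, the components of $G[D(u)\setminus\{u\}]$ together hold at least $2k$ vertices of $W$. By the choice of $u$, each holds fewer than $k$. Collect components until they hold more than $k$ vertices of $W$, and let these vertices be $W_1$. Then $k<|W_1|<2k$, so both parts are larger than the cut $K(u)$.

If $u$ does not exist, collect components of $G$ in the same way and use the empty cut. $\square$

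**Lemma 2** *Suppose that an ordering ends with $W$, and that $X$ is the cut of a split of $W$. Let $K'(v)$ be the bag of $v$ after $X$ is moved to the end. Then $|K'(v)|<|W|$ for $v\in W\cup X$, and $|K'(v)|\le|K(v)|$ for every other $v$.*

**Proof:** If $v\in X$, then $K'(v)\subseteq X$ and we are done. Otherwise let $A$ be the component of $G-X$ containing $v$. It meets at most one part of $W$. Write $D'(v)$ for the new value of $D(v)$. All of $X$ now follows $v$, so
$$D'(v)\subseteq D(v)\cap A \qquad\text{and}\qquad K'(v)\subseteq A\cup X .$$
If $v\in W$, then only vertices of $W\cup X$ follow $v$. So $K'(v)\subseteq (W\cap A)\cup X$, which is smaller than $W$.

Now let $v\notin W\cup X$. Then $D=D(v)$ is disjoint from $W$, because $W$ came last. Put
$$P=X\cap D,\qquad Q=N(D)\setminus(A\cup X).$$
Each vertex of $N(D'(v))$ lies in $N(D)$ or in $D$. In the first case it is not in $Q$, since it belongs to $A\cup X$. In the second case it used to precede $v$ and now follows $v$, so it is in $P$. Therefore
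$$|K'(v)|\le |K(v)|-|Q|+|P| .$$

We claim that $(X\setminus P)\cup Q$ is a cut. As $X$ is a minimum cut, this gives $|P|\le|Q|$ and finishes the proof.

Take a path whose ends lie in different parts. One of its ends, $y$, is outside $A$. Walk from $y$ to the first vertex $x$ of $X$ on the path, possibly $x=y$. The vertices before $x$ are outside $A\cup X$. If $x\notin P$, the path meets $X\setminus P$. If $x\in P$, then $x\in D$ while $y\notin D$. So the walk visits $N(D)$ before $x$, and it does so at a vertex of $Q$. $\square$

**Theorem 3** *For every graph $G$ and integer $k\ge1$, Reorder$(G,k)$ either returns a triangulation of $G$ whose cliques have fewer than $3k$ vertices, or correctly states that the cliquewidth of $G$ exceeds $k$.*

**Proof:** We show by induction that after round $i$ the last $i$ vertices have bags smaller than $3k$. This is immediate if $|W|<3k$ in round $i$. So assume $|W|\ge3k$, and let $u$ be the first vertex of $S$.

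A clique of $H[S]$ that contains $u$ lies in $W$. A clique of $H[S]$ that avoids $u$ lies in the bag of a later vertex, so it is smaller than $3k$. Applied to $W\setminus\{u\}$, this gives $|W|=3k$. By Lemma 1, a negative answer in step 2 is correct.

After step 1 the ordering is still perfect for $H$. The bag of a vertex of $S\setminus W$ is therefore a clique of $H[S]$ that does not lie in $W$, and so it is smaller than $3k$. By Lemma 2, after step 3 every vertex of $S\cup X$ has a bag smaller than $3k$. These vertices now end the ordering, and there are at least $i$ of them. $\square$

## 4 Implementation and Complexity

A graph of cliquewidth at most $k$ has at most $kn$ edges, so denser inputs are rejected at once.

Each round needs only $H[S]$, not all of $H$. To build it, start from $G[S]$, make $N(C)$ a clique for every component $C$ of $G-S$, and eliminate the vertices of $S$ in order. By the proof of Theorem 3, every clique formed has at most $3k$ vertices. With an adjacency matrix that is allocated once and reused, this work and step 1 take $O(k^2n)$ time.

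For step 2, try all $2^{3k}$ partitions of $W$ into two parts. For each, compute a minimum cut by maximum flow with unit vertex capacities. This takes $O(k)$ augmentations of cost $O(kn)$ each.

There are $n$ rounds, so the total complexity is
$$O(8^kk^2n^2).$$
This is $O(4^{(1+\alpha)k}n^2)$ for every $\alpha\geq1$, and $3k\le(2\alpha+1)k$. The main theorem of [BG96] follows.

If the cliquewidth is not known, run the algorithm with $k=1,2,\dots$ until it succeeds. It succeeds no later than at the true value, and the running times are dominated by a geometric sum.

## 5 The Weighted Problem

Becker and Geiger extend their result to positive vertex weights $w(v)$, the logarithms of the state space sizes. The *weighted cliquewidth* is the least possible weight of a heaviest clique in a triangulation, or equivalently of a heaviest bag in an ordering. Their statements also carry a set $W$ that must become a clique, which serves as the induction hypothesis of their recursion.

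Sections 3 and 4 need no such set, but we recover both features here. The additional tools are standard: balanced separators, variable elimination, iterative compression [RSV04], and the top-down construction of [RS95].

**Definition** An *$m$-separation* for $U\subseteq V$ is a partition $(X,A_1,A_2,A_3)$ of $V$, with empty sets allowed, such that no edge joins different sets $A_i$, $w(X)\le m$, and $w(U\cap A_i)\le w(U)/2$ for each $i$.

**Lemma 4** *If the weighted cliquewidth is at most $m$, then every $U$ has an $m$-separation. If $U=N(C)$ for a given nonempty connected set $C$, then $X$ can be chosen to meet $C$.*

**Proof:** Fix an ordering whose bags weigh at most $m$. Let $u$ be the first vertex for which $D(u)$ holds more than half the weight of $U$ or, when $C$ is given, contains $C$. Put $X=K(u)$, or $X=\emptyset$ if there is no such vertex.

Every component of $G-X$ holds at most half the weight of $U$. For components inside $D(u)$, and when $u$ does not exist, this follows from the choice of $u$. The other components avoid $D(u)\cup N(D(u))$, which holds more than half the weight of $U$ or contains all of $U$.

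While there are more than three pieces, merge the two that hold the least weight of $U$. Together they hold at most half. This gives the separation.

When $C$ is given, its last vertex $z$ satisfies $C\subseteq D(z)$, so $u$ exists. If $C\subseteq D(u)$, then $u=z\in X\cap C$. Otherwise $D(u)$ contains a vertex of $N(C)$, so $C$ meets $D(u)\cup N(D(u))$. Being connected and not contained in $D(u)$, the set $C$ meets $N(D(u))\subseteq X$. $\square$

Such separations can be found by inference. Suppose the weights are integers and we have an ordering with bags of at most $t$ vertices. Label each vertex $X$, $A_1$, $A_2$ or $A_3$. To a labeling assign the monomial in five indeterminates whose exponents are $w(X)$, $|X\cap C|$ and the three numbers $w(U\cap A_i)$. Assign zero instead if an edge joins different sets $A_i$.

This value is a product of vertex factors and edge factors. Variable elimination along the ordering therefore computes its sum over all labelings, using tables of at most $4^t$ polynomials, in time $4^t\,poly(n,w(V))$. The nonzero coefficients show which exponents occur, and a labeling with chosen exponents is recovered by fixing one label at a time. Within this time bound we can find a separation as in Lemma 4 with $w(X)$ smallest, or learn that none exists.

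**Lemma 5** *In time $16^k\,poly(n)$ one can find an ordering with bags of at most $2k$ vertices, or correctly state that the cliquewidth exceeds $k$.*

**Proof:** Add the vertices to the graph one at a time. Appending the new vertex to the previous ordering gives bags of size at most $2k+1$. Keep a copy of this ordering for variable elimination. Run *Reorder* with the threshold $2k+1$ in place of $3k$ and with three-part splits. Lemma 2 holds for any number of parts, so the proof of Theorem 3 applies once we can split any set $W$ of size $2k+1$.

With unit weights, find a $k$-separation for $W$ with $|X|$ smallest. If none exists, the cliquewidth exceeds $k$ by Lemma 4. Each set $W\cap A_i$ has at most $k$ vertices. Distribute $W\cap X$ among these sets so that the resulting parts $W_i$ still have at most $k$ vertices each.

Then $X$ is a cut and $|X|+|W_i|\le2k<|W|$. It is a minimum cut, because any cut $Y$ with $|Y|\le k$ gives a $k$-separation when the components of $G-Y$ are grouped by the part they meet. $\square$

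**Theorem 6** *Let $\alpha\ge1$, $m>0$ and $w(W)<(\alpha+1)m$. One can find a triangulation in which $W$ is a clique and every clique weighs less than $(2\alpha+1)m$, or correctly state that the weighted cliquewidth exceeds $m$. With $k$ the unweighted cliquewidth, the running time is*

*(a) $16^k\,poly(n,w(V))$ for integer weights;*

*(b) $16^k\,poly(n,1/(\alpha-1))$ for real weights and $\alpha>1$;*

*(c) $4^s16^k\,poly(n)$ for real weights and $\alpha=1$, where $s$ is the largest size of a set $U$ arising below.*

**Proof:** Obtain an ordering for variable elimination from Lemma 5, trying $k=1,2,\dots$ We show that if $b\ge2m$ and $w(W)<b$, then the cliques can be kept lighter than $b+m$.

Build a new ordering from the end, beginning with the final segment $S=W$. We maintain that $w(N(C))<b$ for every component $C$ of $G-S$. Take such a component and find an $m$-separation for $U=N(C)$ with $X$ meeting $C$. If none exists, the negative answer is correct by Lemma 4. Otherwise place $X\cap C$ immediately before $S$ and add it to $S$.

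The bags of the new vertices lie in $U\cup X$, so they weigh less than $b+m$. Each new component lies in some $A_i$. Its neighbors lie in $X\cup(U\cap A_i)$, which weighs less than $m+b/2\le b$. After at most $n$ steps, $S=V$. Take the filled graph and make $W$ a clique. Since $W$ comes last, the ordering remains perfect.

For (a) and (c), take $b=(\alpha+1)m$, so that $b+m\le(2\alpha+1)m$. In case (c), find the separation by trying all labelings of $U$ and all choices of one vertex of $C$ for $X$. For each choice, minimize $w(X)$ by min-sum variable elimination.

For (b), give the negative answer if some vertex weighs more than $m$. Otherwise round each weight up to a multiple of $\delta=(\alpha-1)m/(2n)$. No set gains more than $n\delta$. Apply the construction with $m'=m+n\delta$ in place of $m$ and with $b=(\alpha+1)m+n\delta$. Then $b\geq2m'$ and $b+m'=(2\alpha+1)m$. In units of $\delta$, the weights are integers of size at most $2n/(\alpha-1)+1$. $\square$

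Theorem 6 gives the guarantees of Theorems 3 and 4 of [BG96], including the prescribed clique. For unit weights, Lemma 5 can be stopped at $k=m$, so the exponential term is at most $16^m\le4^{(1+\alpha)m}$.

Their Theorem 5 asks for a constant factor on the weighted cliquewidth in time exponential only in the unweighted cliquewidth. It follows from (b) with $W=\emptyset$ and $\alpha=4/3$, by starting from $m=\max_v w(v)$ and doubling $m$ until the algorithm succeeds.

## 6 Discussion

The proof of the main theorem consists of Lemmas 1 and 2 and a one-pass induction. Beyond two textbook facts on elimination orderings, it uses only ordinary minimum cuts. The factor 3 comes from Lemma 1 alone. With three-part splits the same loop gives Korhonen's factor 2, as Lemma 5 shows, though not his linear dependence on $n$.

The extensions in Section 5 do use dynamic programming, and their polynomial factors are larger than $n^2$. We have not tried to reduce these factors, and we report no experiments. Since *Reorder* accepts any initial ordering and leaves an ordering with small bags untouched, it would be natural to test it on the output of a greedy heuristic.

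## References

[ACP87] S. Arnborg, D. G. Corneil and A. Proskurowski. Complexity of finding embeddings in a $k$-tree. *SIAM J. Algebraic Discrete Methods* 8, 1987.

[Am10] E. Amir. Approximation algorithms for treewidth. *Algorithmica* 56, 2010. See also arXiv:1301.2253.

[BD02] P. Bellenbaum and R. Diestel. Two short proofs concerning tree-decompositions. *Combin. Probab. Comput.* 11, 2002.

[BDDFLP16] H. L. Bodlaender, P. G. Drange, M. S. Dregi, F. V. Fomin, D. Lokshtanov and M. Pilipczuk. A $c^kn$ 5-approximation algorithm for treewidth. *SIAM J. Comput.* 45, 2016.

[BG96] A. Becker and D. Geiger. A sufficiently fast algorithm for finding close to optimal junction trees. *Proc. UAI*, 1996. arXiv:1302.3558.

[GVY94] N. Garg, V. V. Vazirani and M. Yannakakis. Multiway cuts in directed and node weighted graphs. *Proc. ICALP*, 1994.

[HW17] D. J. Harvey and D. R. Wood. Parameters tied to treewidth. *J. Graph Theory* 84, 2017. arXiv:1312.3401.

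[Ko21] T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. *Proc. FOCS*, 2021. arXiv:2104.07463.

[LS88] S. L. Lauritzen and D. J. Spiegelhalter. Local computations with probabilities on graphical structures and their application to expert systems. *J. Royal Statist. Soc. B* 50, 1988.

[Ma13] F. Mazoit. A simple proof of the tree-width duality theorem. arXiv:1309.2266, 2013.

[RS95] N. Robertson and P. D. Seymour. Graph minors XIII: The disjoint paths problem. *J. Combin. Theory B* 63, 1995.

[RSV04] B. Reed, K. Smith and A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32, 2004.

[RTL76] D. J. Rose, R. E. Tarjan and G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. *SIAM J. Comput.* 5, 1976.

[TY84] R. E. Tarjan and M. Yannakakis. Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs. *SIAM J. Comput.* 13, 1984.
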